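\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Hol}{\textnormal{H\"ol}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}

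\begin{document}

\title[Pointwise H\"older exponents without hyperbolicity]{Pointwise H\"older Exponents of Complex Takagi Functions without Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the random iteration of finitely many rational maps, let $T$ be the probability of tending to one of several minimal sets. Jaerisch and Sumi determined the pointwise H\"older exponents of $T$, and of its derivatives with respect to the probability parameters, for hyperbolic systems with the separating condition. We remove hyperbolicity altogether. At every point all these functions have the same exponent, and it is given by an explicit formula in which the ergodic sum of the logarithmic derivative is corrected near critical points. If the kernel Julia set is empty, the separating condition may be relaxed to an open set condition, and an example shows that it cannot be dropped. In the same generality we compute the dimension spectrum of the exponents and the global H\"older exponent. For separated systems we also prove that the reciprocals of the degrees sum to less than $1$, and deduce that the bottom of the spectrum is less than $1$.
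\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper concerns the regularity of the functions which describe the long-term behaviour of randomly iterated rational maps of the Riemann sphere $\Chat$. The subject goes back to Fornaess and Sibony \cite{FS}, and it is closely tied to the dynamics of rational semigroups \cite{HM}. Sumi \cite{S11,S13} discovered that the probability of tending to a minimal set is often a continuous function which varies only on a fractal set, and that its derivatives with respect to the probabilities are complex analogues of the Takagi function. Jaerisch and Sumi \cite{JS15,JS17} found the pointwise H\"older exponents of these functions for hyperbolic systems. Our aim is to find them with no assumption on the critical orbits.

Let $s\ge1$, let $I:=\{1,\dots,s+1\}$, and let $f_i$, $i\in I$, be rational maps of degree at least two. For a finite word $w=w_1\dots w_n$ over $I$ we put $|w|:=n$ and $f_w:=f_{w_n}\circ\dots\circ f_{w_1}$, and we write $w|_k$ for the prefix of length $k$. The empty word gives the identity. Let $G$ be the semigroup generated by the $f_i$. Its Fatou set $F(G)$ is the largest open set on which $G$ is equicontinuous for the spherical distance $d$, and its Julia set is $J:=\Chat\setminus F(G)$. A minimal set is a non-empty compact set which equals the closure of the $G$-orbit of each of its points. Our standing assumptions are the following.
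\begin{itemize}
\item[(1)] The kernel Julia set $\bigcap_{g\in G}g^{-1}(J)$ is empty.
\item[(2)] There are open sets $U\subset N\subset\Chat$ with $J\subset N\cap\overline U$ such that $U$ has finitely many components and the sets $N\cap f_i^{-1}(U)$, $i\in I$, are pairwise disjoint subsets of $U$.
\item[(3)] $G$ has at least two minimal sets.
\end{itemize}
The \emph{separating condition} asks that the sets $f_i^{-1}(J)$ be pairwise disjoint. It implies both (1) and (2), with $U=N$ a small metric neighbourhood of $J$. Assumption (2) also holds, with $N=\Chat$, if the usual \emph{open set condition} holds for a non-empty open set $U$ with finitely many components.

Fix a minimal set $L$ and a vector $\bp=(p_1,\dots,p_s)\in(0,1)^s$ with $p_{s+1}:=1-\sum_{i\le s}p_i>0$. Put $p_w:=p_{w_1}\cdots p_{w_n}$. Let $T_\bp(z)$ be the probability that $d(f_{\omega|_n}(z),L)\to0$, when the letters of $\omega\in I^\N$ are drawn independently with probabilities $p_i$. By Lemma \ref{lem:absorb} below, the derivatives
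\[
C_\bn(z):=\frac{\partial^{|\bn|}T_\bx(z)}{\partial x_1^{n_1}\cdots\partial x_s^{n_s}}\Big|_{\bx=\bp},\qquad \bn\in\N_0^s,
\]
exist and are continuous in $z$. Let $\cC$ be their complex linear span. An element $C=\sum\beta_\bn C_\bn$ is \emph{non-trivial} if some $\beta_\bn$ is non-zero. Its pointwise H\"older exponent is
\[
\Hol(C,z):=\sup\Big\{\alpha\ge0:\limsup_{y\to z}\frac{|C(y)-C(z)|}{d(y,z)^\alpha}<\infty\Big\}\in[0,\infty].
\]
Let $\sigma$ be the shift on $I^\N$. The skew product $\tilde f(\omega,z):=(\sigma\omega,f_{\omega_1}(z))$ acts on the compact set
\[
\tilde J:=\{(\omega,z)\in I^\N\times\Chat: f_{\omega|_n}(z)\in J\text{ for all }n\ge0\}.
\]
Under the separating condition the projection $\pi:\tilde J\to J$ is a homeomorphism. The main theorem of Jaerisch and Sumi \cite[Theorem 1.1]{JS17} states that, if $G$ is hyperbolic and satisfies (3) and the separating condition, then every non-trivial $C$ satisfies
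\begin{equation}\label{eq:JS}
\Hol(C,z)=\liminf_{n\to\infty}\frac{-\log p_{\omega|_n}}{\log^+\|f_{\omega|_n}'(z)\|}
\end{equation}
for all $(\omega,z)\in\tilde J$. Here derivatives are measured in the spherical metric, and a positive number divided by $0$ is read as $\infty$.

Without hyperbolicity \eqref{eq:JS} is false (Example \ref{ex:crit}). The reason is that, near a critical point of local degree $\ell$, a disc of radius $t$ pulls back to a set of size about $\min\{t/\|f_i'\|,t^{1/\ell}\}$. We build this into the ergodic sum. Let $\ell_i(z)\ge2$ be the local degree of $f_i$ at its critical point nearest to $z$; in case of a tie, take the smallest such degree. Put $\Lambda_w:=0$ for the empty word, and
\begin{equation}\label{eq:Lambda}
\Lambda_{iw}(z):=\max\Big\{\log\|f_i'(z)\|+\Lambda_w(f_i(z)),\ \frac{\Lambda_w(f_i(z))}{\ell_i(z)}\Big\}\in[0,\infty).
\end{equation}
Our main result is the following.

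\begin{thm}\label{thm:main}
For every non-trivial $C\in\cC$ and every $z\in\Chat$,
\begin{equation}\label{eq:main}
\Hol(C,z)=\liminf_{|w|\to\infty}\frac{-\log p_w}{\Lambda_w(z)},
\end{equation}
where $w$ runs over all finite words. If the separating condition holds, then
\begin{equation}\label{eq:mainsep}
\Hol(C,z)=\liminf_{n\to\infty}\frac{-\log p_{\omega|_n}}{\Lambda_{\omega|_n}(z)}\qquad\text{for all }(\omega,z)\in\tilde J.
\end{equation}
\end{thm}

In particular, the level sets $H(\alpha):=\{z:\Hol(C,z)=\alpha\}$ are the same for all non-trivial $C$. To give their dimensions, let $h(\mu)$ be the entropy of an ergodic $\tilde f$-invariant probability measure $\mu$ on $\tilde J$, and put
\[
\chi(\mu):=\int\log\|f_{\omega_1}'(z)\|\,d\mu,\qquad \alpha(\mu):=\frac{-\int\log p_{\omega_1}\,d\mu}{\max\{\chi(\mu),0\}}.
\]
Let $\cM$ consist of those $\mu$ for which $\chi(\mu)>0$ and $\pi_*\mu$ has no atoms. We shall see that $\cM\ne\varnothing$. Define
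\[
\alpha_-:=\inf_{\mu\in\cM}\alpha(\mu),\qquad \alpha_+:=\sup_{\mu\in\cM}\alpha(\mu),\qquad t(\beta):=\sup_{\mu\in\cM}\Big(\frac{h(\mu)}{\chi(\mu)}-\beta\alpha(\mu)\Big).
\]
Both $\alpha_+$ and $t(\beta)$ may be infinite. In the setting of \cite{JS17}, $t$ is the usual free energy function.

\begin{thm}\label{thm:mf}
For every finite $\alpha\in[\alpha_-,\alpha_+]$, the set $H(\alpha)$ is dense in $J$ and
\[
\dim_H H(\alpha)=\inf_{\beta\in\R}\big(t(\beta)+\alpha\beta\big).
\]
This concave function is positive on $(\alpha_-,\alpha_+)$. At most finitely many points have a finite exponent outside $[\alpha_-,\alpha_+]$.
\end{thm}

The pointwise exponents also determine the global regularity.

\begin{thm}\label{thm:global}
Let $C\in\cC$ be non-trivial. Then $\alpha_*:=\inf_z\Hol(C,z)$ is positive, and $C$ is $\alpha$-H\"older continuous on $\Chat$ for every $\alpha\in(0,\alpha_*)$.
\end{thm}

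Let $\tilde\mu_\bp$ be the maximal relative entropy measure of \cite{S00}; its properties are recalled in Section \ref{sec:less}. The next theorem extends the inequality $\alpha_-<1$ of \cite[Theorem 1.4]{JS17} to all separated systems. It also frees the almost everywhere non-differentiability in \cite[Corollary 1.8(2)]{JS17} from hyperbolicity, from the restriction to polynomials, and from the additional conditions (a)--(c) imposed there.

\begin{thm}\label{thm:less}
Suppose that the separating condition holds. Then $\sum_{i\in I}1/\deg f_i<1$. Moreover, for $\pi_*\tilde\mu_\bp$-almost every $z$ and every non-trivial $C\in\cC$,
\[
\alpha_-\le\Hol(C,z)=\alpha(\tilde\mu_\bp)\le\frac{-2\sum_{i}p_i\log p_i}{\sum_{i}p_i\log(\deg f_i/p_i)}<1.
\]
The set of points at which $C$ is not differentiable is dense in $J$ and has positive Hausdorff dimension.
\end{thm}

The following corollary of Theorem \ref{thm:main} shows how much of \eqref{eq:JS} survives. For hyperbolic $G$ its first part applies at every point, so it contains \cite[Theorem 1.1]{JS17}.

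\begin{cor}\label{cor:birk}
Suppose that the separating condition holds, and let $C\in\cC$ be non-trivial.
\begin{itemize}
\item[(a)] Formula \eqref{eq:JS} holds at every $(\omega,z)\in\tilde J$ for which the numbers $\log\|f_{\omega_{k+1}}'(f_{\omega|_k}(z))\|$, $k\ge0$, are finite and $o(k)$.
\item[(b)] For every ergodic $\mu$ on $\tilde J$ we have $\Hol(C,z)=\alpha(\mu)$ for $\pi_*\mu$-almost every $z$.
\end{itemize}
\end{cor}

\begin{rem}
Outside the hyperbolic case, Sumi \cite{S15} proved almost everywhere non-differentiability of $T_\bp$ for certain postcritically bounded polynomial semigroups, and Atnip, Sumi and Urba\'nski \cite{ASU} carried out a multifractal analysis of measures for a class of semi-hyperbolic semigroups. For expanding diffeomorphisms of the real line, Jaerisch and Sumi \cite{JS20} obtained the H\"older spectrum under the open set condition with an interval. In such one-dimensional systems, neighbouring cylinders can lower the exponent at a point; see \cite{JS20} and the exact formula of Allaart \cite{Al} for self-affine functions. This is why \eqref{eq:main} involves all words.
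\end{rem}

\begin{rem}
Assumption (2) cannot be omitted, even for hyperbolic $G$, since the exponent may then depend on $C$ (Example \ref{ex:overlap}). Some finer conclusions of \cite{JS17} are not claimed here in the general case: analyticity of the spectrum, the equality of its maximum with $\dim_HJ$, and H\"older continuity of $T_\bp$ with the endpoint exponent.
\end{rem}

The proof of Theorem \ref{thm:main} starts, as in \cite{JS17}, from the functional equations for the $C_\bn$ and the polynomial growth of the associated cocycle. We replace the determinant estimates of \cite{JS17}, which use hyperbolicity, by an invariant subspace argument (Proposition \ref{prop:nonconst}). In place of bounded distortion we use chains of pull-backs in the spirit of Przytycki's telescopes \cite{P}. A small disc which eventually grows to a definite size can pass close to critical points only a small proportion of the time, so \eqref{eq:Lambda} describes its growth up to a subexponential error. An area count, like Hutchinson's \cite{Hu}, then shows that only subexponentially many words matter at each scale. For Theorem \ref{thm:mf} we pass to expanding subsystems and concatenate them, a strategy developed for a single rational map in \cite{PRS,GPR}.

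Section \ref{sec:ex} contains examples and Section \ref{sec:pre} collects basic facts. The main estimates are in Section \ref{sec:est}. Theorem \ref{thm:main} and Corollary \ref{cor:birk} are proved in Section \ref{sec:main}, Theorems \ref{thm:mf} and \ref{thm:global} in Section \ref{sec:mf}, and Theorem \ref{thm:less} in Section \ref{sec:less}.

\section{Examples}\label{sec:ex}

In this section $\{0\}$ and $L=\{\infty\}$ are minimal sets, so (3) holds. The first construction is a variant of \cite[Proposition 6.1]{S11}.

\begin{example}\label{ex:crit}
Let $f_1$ be any polynomial of degree at least two with an attracting fixed point at $0$, and let $f_2(z)=R^{-2}z^3$. Fix a small $\rho>0$ and let $R$ be large. The complement of $X=\{\rho\le|z|\le R\}$ is forward invariant, so $J\subset X$. We have $|z|=O(R^{1/2})$ on $f_1^{-1}(X)$, and $|z|\ge\rho^{1/3}R^{2/3}$ on $f_2^{-1}(X)$. So the separating condition holds and all our results apply. The map $f_1$ may have parabolic points, Cremer points, Siegel discs or recurrent critical points in its Julia set.

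Take for instance $f_1(z)=z^3-\frac32z^2$. The critical point $1$ is mapped to the fixed point $-\frac12$, of multiplier $\frac94$. For $\omega=111\dots$ we get $\Lambda_{\omega|_{n+1}}(1)=n\log\frac32$. Hence $\Hol(C,1)=-\log p_1/\log\frac32$, whereas the right-hand side of \eqref{eq:JS} is infinite.
\end{example}

\begin{example}\label{ex:tak}
Let $f_1(z)=z^2$ and $f_2(z)=z^2/e$. The separating condition fails, but (1) and (2) hold, with $U=\{1<|z|<e\}$ and $N=\Chat$. We have $T_\tau(z)=\Psi_\tau(\log|z|)$, where $\Psi_\tau$ is Lebesgue's singular function with parameter $\tau$. By \cite{HY}, $\partial_\tau\Psi_\tau|_{\tau=1/2}=2\Theta$, where $\Theta$ is the classical Takagi function, extended by zero outside $[0,1]$. For $\tau=1/2$ the exponent is $1$ everywhere on $J$. Thus Theorem \ref{thm:less} does need the separating condition.
\end{example}

\begin{example}\label{ex:overlap}
Let $f_j(z)=e^{1-j}z^2$ for $j=1,2,3$. Then $G$ is hyperbolic. It satisfies (1), because every point tends to $\infty$ under $f_1$ or to $0$ under $f_3$. With $u=\log|z|$, we have $f_{\omega|_n}(z)\to\infty$ if and only if $u>\sum_k(\omega_k-1)2^{-k}$. For the probabilities $(\frac\tau2,\frac12,\frac{1-\tau}2)$, the digit $\omega_k-1$ is distributed as the sum of a fair bit and an independent bit which vanishes with probability $\tau$. So the probability of tending to $\infty$ is $\int_{u-1}^u\Psi_\tau(y)\,dy$. At $\bp=(\frac14,\frac12)$ this gives
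\[
T_\bp(z)=\int_{u-1}^u\Psi_{1/2}(y)\,dy,\qquad C_{(1,0)}(z)=4\int_{u-1}^u\Theta(y)\,dy.
\]
The first function has derivative $1$ at $u=1$. The values of the second at $u=1$ and $u=1\pm r$ differ by $4\int_0^r\Theta$, which is comparable to $r^2\log(1/r)$. Hence $\Hol(T_\bp,z)=1$ and $\Hol(C_{(1,0)},z)=2$ on the circle $|z|=e$.
\end{example}

\section{Preliminaries}\label{sec:pre}

We put $A:=\max_{i,z}\|f_i'(z)\|>1$ and $q:=\max_ip_i<1$, and we write $\osc_YC:=\diam C(Y)$. The letters $c$ and $K$ stand for positive constants which may change from line to line. Unless stated otherwise, they do not depend on the points, radii and words under consideration.

We use the standard facts that $F(G)$ is forward invariant, that $J=\bigcup_if_i^{-1}(J)$, and that the Julia sets of the elements of $G$ have dense union in $J$ (see \cite{HM} and \cite[Section 3]{JS17}).

\begin{lem}\label{lem:cover}
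Let $O$ be an open set which meets $J$.
\begin{itemize}
\item[(a)] There is a set $E$ of at most two points, each a critical value of an element of $G$, such that every finite subset of $\Chat\setminus E$ is contained in some $f_w(O)$.
\item[(b)] $J$ has no non-empty finite backward invariant subset, and $J\subset\bigcup_wf_w(O)$.
\end{itemize}
\end{lem}

\begin{proof}
The set $O$ contains a repelling fixed point of some $g\in G$. The iterated images of a small disc around it increase to the complement of the exceptional set $E$ of $g$. This proves (a). If $X\subset J$ is finite and backward invariant, then $f_i^{-1}(X)=X$ for all $i$ by counting. So $X$ lies in the kernel Julia set and is empty. By (a), this applies to $X=J\setminus\bigcup_wf_w(O)$.
\end{proof}

For $\bx\in\mathbb C^s$ put $x_{s+1}:=1-\sum_{i\le s}x_i$ and $M_\bx\varphi:=\sum_{i\in I}x_i\,\varphi\circ f_i$. We use the following part of \cite[Theorem 3.15]{S11}: under (1), whenever all $x_i$ are positive, $T_\bx$ is continuous on $\Chat$, locally constant on $F(G)$, and fixed by $M_\bx$.

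\begin{lem}\label{lem:absorb}
\begin{itemize}
\item[(a)] There are $\epsilon_0>0$ and $\theta\in(0,1)$ such that, for all $z$ and $n$, the sum of $p_w$ over the words $w\in I^n$ with $d(f_{w|_k}(z),J)\le\epsilon_0$ for all $k\le n$ is at most $K\theta^n$.
\item[(b)] The map $\bx\mapsto T_\bx$ extends to a holomorphic map from a complex neighbourhood of $\bp$ to the space of continuous functions on $\Chat$. It satisfies $M_\bx T_\bx=T_\bx$. Every $C\in\cC$ is continuous, and is locally constant on $F(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W$ be the union of the components of $F(G)$ which meet a minimal set. It is open and forward invariant. Every orbit closure contains a minimal set, and by (1) no minimal set lies in $J$. So every orbit meets $W$. By compactness there are $n_0$ and $\epsilon_0$ such that each point is sent into $W_0:=\{y\in W:d(y,J)>\epsilon_0\}$ by some word of length $n_0$. Hence the words of length $n$ along which $z$ avoids $W_0$ have total weight at most $(1-\min_ip_i^{n_0})^{\lfloor n/n_0\rfloor}\le K\theta^n$. This proves (a).

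It also shows that $\|M_\bx^n\varphi\|_\infty\le K\theta^{n/2}\|\varphi\|_\infty$ if $\varphi$ vanishes on $W$ and $|x_i|\le\theta^{-1/2}p_i$ for all $i$. For real $\bx$, the function $T_\bx$ equals $1$ on the components of $W$ which meet $L$, and $0$ on the others. Thus $T_\bx=T_\bp=T_\bp\circ f_i$ on $W$. Taking $\varphi=M_\bx T_\bp-T_\bp$, we see that the polynomials $\bx\mapsto M_\bx^nT_\bp$ converge uniformly near $\bp$. Taking $\varphi=T_\bx-T_\bp$, we see that the limit is $T_\bx$ for real $\bx$. Now (b) follows.
\end{proof}

\begin{lem}\label{lem:Lambda}
\begin{itemize}
\item[(a)] Each $\Lambda_w$ is upper semicontinuous and at most $|w|\log A$, and $\Lambda_{vw}(z)\le\Lambda_v(z)+\Lambda_w(f_v(z))$.
\item[(b)] Let $n=|w|\ge1$, and let $a_k\ge\log\|f_{w_{k+1}}'(f_{w|_k}(z))\|$, $0\le k<n$, be real numbers. Then
\[
\max_{0\le k\le n}\log\|f_{w|_k}'(z)\|\le\Lambda_w(z)\le\max_{0\le k\le n}\sum_{j<k}a_j+\max_{k<n}|a_k|.
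\]
\item[(c)] If $\mu$ is ergodic, then $\Lambda_{\omega|_n}(z)/n\to\max\{\chi(\mu),0\}$ for $\mu$-almost every $(\omega,z)$.
\end{itemize}
\end{lem}

\begin{proof}
The function $1/\ell_i$ is upper semicontinuous, and $X\mapsto\max\{a+X,X/\ell\}$ is non-decreasing and $1$-Lipschitz. This gives (a). For $X\ge0$ and $\ell\ge2$ we have
\[
\max\{a+X,0\}\le\max\{a+X,X/\ell\}\le\max\{a+X,|a|\},
\]
since $X/\ell>a+X$ forces $X/\ell\le X-X/\ell<-a$. So (b) follows by induction. For (c), apply (b) and Birkhoff's theorem with the bounded function $\max\{\log\|f_{\omega_1}'(z)\|,-b\}$, and let $b\to\infty$.
\end{proof}

\section{Functional Equations and Estimates}\label{sec:est}

\subsection{The functional equations}
Fix $m\in\N$. Let $\cD_m$ be the finite-dimensional space of functionals $\lambda(\varphi)=\sum_{|\bn|\le m}\beta_\bn\partial^\bn\varphi(\bp)$ on germs of holomorphic functions of $\bx$ at $\bp$, with any norm. Put $C_\lambda(z):=\lambda(\bx\mapsto T_\bx(z))=\sum\beta_\bn C_\bn(z)$. Polynomials $P$ act on $\cD_m$ by $(P\lambda)(\varphi):=\lambda(P\varphi)$. We write $x_w:=x_{w_1}\cdots x_{w_n}$. Applying $\lambda$ to $T_\bx=M_\bx T_\bx$, we get
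\begin{equation}\label{eq:fe}
C_\lambda=\sum_{i\in I}C_{x_i\lambda}\circ f_i.
\end{equation}
Suppose that $\lambda\ne0$, and choose $\bn$ with $\beta_\bn\ne0$ and $|\bn|$ maximal. Then
\begin{equation}\label{eq:top}
\lambda\big((\bx-\bp)^\bn\varphi\big)=\bn!\,\beta_\bn\,\varphi(\bp)\qquad\text{for all }\varphi.
\end{equation}
Together with the Leibniz rule this gives, with constants depending on $\lambda$,
\begin{equation}\label{eq:growth}
c\,p_w\le\|x_w\lambda\|\le K(1+|w|)^mp_w.
\end{equation}
In particular, $x_w$ acts invertibly on $\cD_m$. Formula \eqref{eq:fe} and the upper bound in \eqref{eq:growth} correspond to \cite[Lemmas 4.1 and 4.8]{JS17}.

\begin{defn}
A word $w$ is \emph{admissible} on a set $Y$ if $f_{w|_k}(Y)\subset U$ for $0\le k\le|w|$. Two words are \emph{comparable} if one is a prefix of the other.
\end{defn}

\begin{lem}\label{lem:adm}
\begin{itemize}
\item[(a)] If $f_w(Y)\subset U$ and $f_{w|_k}(Y)\subset N$ for $k<|w|$, then $w$ is admissible on $Y$. In particular, $w$ is admissible near every point of $f_w^{-1}(J\cap U)$.
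\item[(b)] Words which are admissible at a common point are comparable.
\item[(c)] If $w$ is admissible on a domain $Y$, then $C_\lambda-C_{x_w\lambda}\circ f_w$ is constant on $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) are immediate from (2). For (c) it suffices to treat a single letter $w=i$. If $j\ne i$, then the open set $f_j(Y)$ misses $U$, and hence misses $J\subset\overline U$. So the $j$-th term of \eqref{eq:fe} is constant on $Y$.
\end{proof}

\begin{prop}\label{prop:nonconst}
The set $J\cap U$ is dense in $J$. If $\lambda\ne0$, then $C_\lambda$ is not constant on any open set which meets $J$.
\end{prop}

\begin{proof}
Let $S\subset J\cap U$ be the set of points of $U$ at which $T_\bp$ is not locally constant. Suppose that $S$ is finite. Then $T_\bp$ is constant on each component of $U$, so it takes finitely many values on $\overline U\supset J$. It takes countably many values on $F(G)$. But $T_\bp(\Chat)=[0,1]$ by (3) and continuity. Hence $S$ is infinite. By Lemma \ref{lem:cover}(a) the preimages of points of $S$ are dense in $J$, and by Lemma \ref{lem:adm}(a) they lie in $U$.

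For $y\in J$, let $\cK_y\subset\cD_m$ be the subspace of those $\lambda$ for which $C_\lambda$ is constant near $y$. Since $f_w$ is an open map, Lemma \ref{lem:adm} gives
\begin{equation}\label{eq:K}
x_w\cK_y=\cK_{f_w(y)}\qquad\text{if }f_w(y)\in J\cap U.
\end{equation}
Choose $z\in J$ with $\dim\cK_z$ maximal. Using a basis of $\cK_z$, we find an open neighbourhood $O$ of $z$ such that $\cK_y\supset\cK_z$, and hence $\cK_y=\cK_z$, for all $y\in O\cap J$. Let $E$ be as in Lemma \ref{lem:cover}(a). Choose $a\in S$ outside $E\cup\bigcup_if_i(E)$, and choose $a_i\in f_i^{-1}(a)$. There is a word $v$ such that $f_v(O)$ contains $a$ and all the $a_i$. By \eqref{eq:K} for the words $v$ and $vi$,
\[
x_v\cK_z=\cK_a=x_ix_v\cK_z\qquad(i\in I).
\]
So $\cK_a$ is invariant under every $x_i$, and thus under all polynomials. If $\cK_a\ne0$, then by \eqref{eq:top} it contains the evaluation at $\bp$. This means that $T_\bp$ is constant near $a$, contrary to $a\in S$. Therefore $\cK_a=0$ and $\cK_z=0$. By maximality, $\cK_y=0$ for all $y\in J$.
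\end{proof}

\subsection{Pull-backs near critical points}
Put
\[
\Phi_{i,z}(t):=\max\{\|f_i'(z)\|\,t,\ t^{\ell_i(z)}\},\qquad R_w(z):=e^{-\Lambda_w(z)}.
\]
Each $\Phi=\Phi_{i,z}$ is an increasing homeomorphism of $[0,\infty)$. It satisfies $\Phi(t)\le At$ for $t\le1$, and
\begin{equation}\label{eq:super}
\Phi(\vartheta t)\le\vartheta\,\Phi(t)\qquad(0\le\vartheta\le1).
\end{equation}
Definition \eqref{eq:Lambda} says exactly that $\Phi_{i,z}(R_{iw}(z))=R_w(f_i(z))$.

\begin{lem}\label{lem:step}
There is $K_0\ge e$ such that the following holds for every $\eta\in(0,1)$ and every sufficiently small $\epsilon>0$. Call $(i,z)$ \emph{critical} if $z$ is within $\sqrt\epsilon$ of a critical point of $f_i$. Put $\kappa=\kappa_{i,z}:=K_0$ in this case, and $\kappa:=e^\eta$ otherwise. Then, for $\Phi=\Phi_{i,z}$ and $0<t\le\epsilon$:
\begin{itemize}
\item[(a)] $\|f_i'\|\le\kappa\Phi(t)/t$ on $B(z,t)$, and hence $f_i(B(z,t))\subset B(f_i(z),\kappa\Phi(t))$;
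\item[(b)] the component of $f_i^{-1}(B(f_i(z),\Phi(t)/\kappa))$ containing $z$ lies in $B(z,t)$;
\item[(c)] if $(i,z)$ is critical, then $\Phi(t)\le K_0\sqrt\epsilon\,t$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof the implied constants depend only on the maps. The number $\|f_i'(z)\|$ is comparable to the $(\ell_i(z)-1)$-th power of the distance from $z$ to the critical set of $f_i$. If $(i,z)$ is not critical and $\epsilon$ is small, it follows that $\Phi(t)=\|f_i'(z)\|t$. Moreover, $f_i$ is univalent on $B(z,c\sqrt\epsilon)$. So Koebe's theorem gives (a) and (b) with $1+O(\sqrt\epsilon)$ in place of $\kappa$.

If $(i,z)$ is critical, we use fixed conformal coordinates in which $f_i$ is $\xi\mapsto\xi^\ell$, where $\ell=\ell_i(z)$. If $z$ has coordinate $\zeta$, then $\Phi(t)$ is comparable to $t\max\{|\zeta|,t\}^{\ell-1}$. This gives (a) and (c). Let $\zeta_0=\zeta,\zeta_1,\dots,\zeta_{\ell-1}$ be the products of $\zeta$ with the $\ell$-th roots of unity. By the pigeonhole principle, some circle centred at $\zeta$ bounds a disc in $B(z,t)$ and has distance at least $ct$ from every $\zeta_j$. On this circle $|\xi-\zeta_j|\ge c\max\{|\zeta|,t\}$ for $j\ne0$. Hence $|\xi^\ell-\zeta^\ell|=\prod_j|\xi-\zeta_j|\ge c\,\Phi(t)$ there, which proves (b).
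\end{proof}

From now on $\eta\in(0,1)$ is a parameter, and $\epsilon$ is any sufficiently small number, depending on $\eta$. In particular, we require that $\epsilon\le\min\{\epsilon_0,1/A\}$ and that the $2\epsilon$-neighbourhood of $J$ lie in $N$. Constants may depend on $\eta$ and $\epsilon$. Given a point $z$ and a word $w$ of length $n$, we write
\[
z_k:=f_{w|_k}(z),\qquad\Phi_k:=\Phi_{w_{k+1},z_k},\qquad\kappa_k:=\kappa_{w_{k+1},z_k}.
\]
Thus $\Phi_{n-1}\circ\dots\circ\Phi_0$ sends $R_w(z)$ to $1$.

\begin{lem}\label{lem:rare}
Suppose that $\rho_0,\dots,\rho_n>0$ satisfy $\rho_n\ge\rho_0$, and that $\rho_k\le\epsilon$ and $\rho_{k+1}\le\kappa_k\Phi_k(\rho_k)$ for $k<n$. Then $\prod_{k<n}\kappa_k\le e^{2\eta n}$.
\end{lem}

\begin{proof}
Let $b$ be the number of critical steps. By Lemma \ref{lem:step}(c), $1\le\rho_n/\rho_0\le(K_0^2\sqrt\epsilon)^b(eA)^n$. For small $\epsilon$ this forces $K_0^b\le e^{\eta n}$.
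\end{proof}

\begin{defn}
Let $z\in\Chat$ and $0<r<\epsilon$. Along a word $v$ of length $n$ define $t_0:=r$ and $t_{k+1}:=\Phi_k(t_k)/\kappa_k$. We say that $v$ is \emph{stopping} for $(z,r)$ if $t_k<\epsilon\le t_n$ for all $k<n$. In this case $V(z,v)$ denotes the component of $f_v^{-1}(B(z_n,\epsilon))$ containing $z$. A stopping word is \emph{active} if $d(z_k,J)<\epsilon/2$ for $0\le k\le n$. The set of active words is denoted by $\cA(z,r)$.
\end{defn}

Note that $f_v$ maps $V(z,v)$ properly onto $B(z_n,\epsilon)$. The next lemma is our substitute for bounded distortion.

\begin{lem}\label{lem:tel}
Let $z\in\Chat$ and $0<r<\epsilon$.
\begin{itemize}
\item[(a)] Let $v$ be stopping and put $V=V(z,v)$. Then $V\subset B(z,r)$, and $f_{v|_k}(V)\subset B(z_k,\epsilon)$ for $k\le|v|$. Moreover, $\|f_v'\|\le e^{4\eta|v|}/r$ on $V$, and $R_v(z)\le r/\epsilon$.
\item[(b)] Suppose that no proper prefix of $w$ is stopping, and put $\rho:=re^{-4\eta|w|}/(2A)$. Then $f_{w|_k}(B(z,\rho))\subset B(z_k,\epsilon/2)$ for $k\le|w|$, and $R_w(z)\ge\rho$.
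\item[(c)] There is a constant $K_1$ such that every word $w$ with $K_1R_w(z)e^{4\eta|w|}\le r$ has a prefix in $\cA(z,r)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $n=|v|$. Lemma \ref{lem:step}(b) and downward induction give $f_{v|_k}(V)\subset B(z_k,t_k)$. By Lemmas \ref{lem:step}(a) and \ref{lem:rare}, on $V$ we have
\[
\|f_v'\|\le\prod_{k<n}\kappa_k^2\,\frac{t_{k+1}}{t_k}\le e^{4\eta n}\,\frac{t_n}{r},
\]
and $t_n\le A\epsilon\le1$. The map $\Phi_{n-1}\circ\dots\circ\Phi_0$ sends $r$ to at least $t_n\ge\epsilon$. By \eqref{eq:super} it sends $\epsilon R_v(z)$ to at most $\epsilon$. So $\epsilon R_v(z)\le r$.

(b) Put $\rho_0:=\rho$ and $\rho_{k+1}:=\kappa_k\Phi_k(\rho_k)$. Both assertions follow if $\rho_k\le\epsilon/2$ for all $k\le|w|$. Suppose that $n\le|w|$ is the first index with $\rho_n>\epsilon/2$. Then Lemma \ref{lem:rare} applies to $\rho_0,\dots,\rho_n$. By \eqref{eq:super} and induction,
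\[
\frac{\rho_k}{t_k}\le\frac\rho r\prod_{j<k}\kappa_j^2\le\frac1{2A}\qquad(k\le n).
\]
Since $t_{n-1}<\epsilon$, we have $t_n\le A\epsilon$. So $\rho_n\le\epsilon/2$, a contradiction.

(c) By equicontinuity there is $r_1\in(0,\epsilon)$ such that $g(B(y,r_1))\subset B(g(y),\epsilon/2)$ whenever $g\in G$ and $d(y,J)\ge\epsilon/2$. By (a), no word is stopping for such a pair $(y,r_1)$. Suppose that $w$ has no active prefix. If it has a stopping prefix, then $w=uu'$, where no proper prefix of $u$ is stopping and $y=f_u(z)$ satisfies $d(y,J)\ge\epsilon/2$. By Lemma \ref{lem:Lambda}(a) and two applications of (b),
\[
R_w(z)\ge R_u(z)R_{u'}(y)\ge\frac{r\,r_1}{4A^2}\,e^{-4\eta|w|}.
\]
If $w$ has no stopping prefix, then (b) gives the same lower bound for $R_w(z)$ directly. So we may take $K_1:=5A^2/r_1$.
\end{proof}

\subsection{Oscillation on balls}

\begin{prop}\label{prop:osc}
Let $0\ne\lambda\in\cD_m$. For all $z\in\Chat$, $0<r<\epsilon$ and $n\in\N$ the following hold.
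\begin{itemize}
\item[(a)] $\osc_{B(z,r)}C_\lambda\ge c\,p_v$ for every $v\in\cA(z,r)$.
\item[(b)] $\cA(z,r)$ contains at most $Ke^{8\eta n}$ words of length $n$.
\item[(c)] On $B:=B(z,re^{-4\eta n}/(2A))$ we have $\osc_BC_\lambda\le K\sum_{v\in\cA(z,r)}|v|^mp_v+Kn^m\theta^n$.
\end{itemize}
\end{prop}

\begin{proof}
Since $J\cap U$ is dense in $J$, there is a finite family of discs $\Delta\subset U$, centred on $J$, such that every ball $B(y,\epsilon)$ with $d(y,J)<\epsilon/2$ contains one of them. By Proposition \ref{prop:nonconst}, $\lambda'\mapsto\osc_\Delta C_{\lambda'}$ is a norm on $\cD_m$ for each such $\Delta$.

Given $v\in\cA(z,r)$, choose $\Delta\subset B(f_v(z),\epsilon)$ from this family and a component $\Delta_v$ of $f_v^{-1}(\Delta)$ in $V(z,v)$. By Lemmas \ref{lem:tel}(a) and \ref{lem:adm}(a), $\Delta_v\subset B(z,r)$ and $v$ is admissible on $\Delta_v$. Lemma \ref{lem:adm}(c) and \eqref{eq:growth} give $\osc_{\Delta_v}C_\lambda=\osc_\Delta C_{x_v\lambda}\ge c\,p_v$. This proves (a).

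If $|v|=n$, then the derivative bound in Lemma \ref{lem:tel}(a) shows that $\Delta_v$ has area at least $c\,r^2e^{-8\eta n}$. For distinct $v$ of length $n$, these subsets of $B(z,r)$ are disjoint by Lemma \ref{lem:adm}(b). This proves (b).

For (c), consider the stopping words of length at most $n$, together with the words of length $n$ which have no stopping prefix. Every infinite sequence has exactly one prefix among them. So iteration of \eqref{eq:fe} gives $C_\lambda=\sum_wC_{x_w\lambda}\circ f_w$, summed over these words. If $f_w(B)$ misses $J$, then the term of $w$ is constant on $B$. Otherwise every $f_{w|_k}(B)$ meets $J$, and Lemma \ref{lem:tel}(b) gives $d(z_k,J)<\epsilon/2$ for all $k\le|w|$. Then $w$ is either active or one of the words counted in Lemma \ref{lem:absorb}(a). Its term is bounded by $K|w|^mp_w$, by \eqref{eq:growth}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

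Let $C=C_\lambda$ with $0\ne\lambda\in\cD_m$, and let $\hh(z)$ denote the right-hand side of \eqref{eq:main}. By Lemma \ref{lem:Lambda}(a),
\begin{equation}\label{eq:pos}
\hh(z)\ge\log(1/q)/\log A>0.
\end{equation}

\subsection{Lower bound for the exponent}

\begin{lem}\label{lem:lower}
Let $0<\alpha'<\alpha$, and suppose that $p_w\le K_2R_w(z)^\alpha$ for all words $w$. Then $|C(y)-C(z)|\le K\,d(y,z)^{\alpha'}$ for all $y$, where $K$ depends on $z$ only through $K_2$.
\end{lem}

\begin{proof}
Choose $\gamma\in(0,1)$ with $\alpha(1-\gamma)/(1+\gamma)\ge\alpha'$, and put $\Gamma:=2\alpha/\log(1/\theta)$. Choose $\eta$ with $e^{8\eta}q^\gamma<1$ and $4\eta\Gamma\le\gamma$. By Lemma \ref{lem:tel}(a),
\begin{equation}\label{eq:pv}
p_v\le K_2(r/\epsilon)^\alpha\qquad\text{for all }v\in\cA(z,r).
\end{equation}
Since also $p_v\le q^{|v|}$, Proposition \ref{prop:osc}(b) gives
\[
\sum_{v\in\cA(z,r)}|v|^mp_v\le Kr^{\alpha(1-\gamma)}\sum_{k\ge1}k^m(e^{8\eta}q^\gamma)^k\le Kr^{\alpha(1-\gamma)}.
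\]
Apply Proposition \ref{prop:osc}(c) with $n=\lceil\Gamma\log(1/r)\rceil$. Then $n^m\theta^n\le Kr^\alpha$, and the radius of $B$ is at least $c\,r^{1+\gamma}$. So $C$ oscillates by at most $Kr^{\alpha(1-\gamma)}$ on $B(z,c\,r^{1+\gamma})$, for every $r<\epsilon$. As $C$ is bounded, the lemma follows.
\end{proof}

If $0<\alpha<\hh(z)$, then $p_w\le R_w(z)^\alpha$ for all but finitely many $w$. So the lemma applies, and $\Hol(C,z)\ge\hh(z)$.

\subsection{Upper bound for the exponent}

\begin{lem}\label{lem:upper}
Let $0<\alpha<\alpha'$, and let $\eta$ be sufficiently small in terms of $\alpha$ and $\alpha'$. If $\hh(z)<\alpha$, then for infinitely many $r\in\{2^{-j}:j\in\N\}$ there is $v\in\cA(z,r)$ with $p_v\ge r^{\alpha'}$.
\end{lem}

\begin{proof}
We require $4\eta<(1/\alpha-1/\alpha')\log(1/q)$. There are arbitrarily long words $w$ with $R_w(z)\le p_w^{1/\alpha}$. Let $r$ be the least integer power of $2$ with $r\ge K_1p_w^{1/\alpha}e^{4\eta|w|}$. Since $p_w\le q^{|w|}$, we have $r\le p_w^{1/\alpha'}<\epsilon$ when $w$ is long. By Lemma \ref{lem:tel}(c), $w$ has a prefix $v\in\cA(z,r)$, and $p_v\ge p_w\ge r^{\alpha'}$.
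\end{proof}

Let $\alpha'>\hh(z)$. By Lemma \ref{lem:upper} and Proposition \ref{prop:osc}(a), $\osc_{B(z,r)}C\ge c\,r^{\alpha'}$ along a sequence $r\to0$. Hence $\Hol(C,z)\le\alpha'$. This proves \eqref{eq:main}.

Now suppose that the separating condition holds, and let $(\omega,z)\in\tilde J$. For small $\epsilon$, the compact sets $f_j(f_i^{-1}(J))$, $i\ne j$, have distance at least $\epsilon$ from $J$. So every word in $\cA(z,r)$ is a prefix of $\omega$. The words $v$ given by Lemma \ref{lem:upper} satisfy $R_v(z)\le r/\epsilon\to0$ and $p_v\ge(\epsilon R_v(z))^{\alpha'}$. Thus the right-hand side of \eqref{eq:mainsep} is at most $\alpha'$ for every $\alpha'>\hh(z)$. It is trivially at least $\hh(z)$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:birk}]
In case (a), Lemma \ref{lem:Lambda}(b) gives $\Lambda_{\omega|_n}(z)=\max_{k\le n}\log^+\|f_{\omega|_k}'(z)\|+o(n)$. The sequence $-\log p_{\omega|_n}$ is increasing and comparable to $n$. After division by it, $\Lambda_{\omega|_n}(z)$ and $\log^+\|f_{\omega|_n}'(z)\|$ therefore have the same upper limit. So (a) follows from \eqref{eq:mainsep}. Part (b) follows from \eqref{eq:mainsep}, Lemma \ref{lem:Lambda}(c) and Birkhoff's theorem.
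\end{proof}

\section{Proofs of Theorems \ref{thm:mf} and \ref{thm:global}}\label{sec:mf}

We compare both the level sets and the invariant measures with finite systems of inverse branches on one fixed disc.

Choose $g\in G$ whose Julia set meets $U$. Only finitely many periodic points of $g$ lie on its critical orbits. So, after passing to an iterate, $g$ has a repelling fixed point $a\in U$ which lies on no critical orbit of $g$. Let $D\subset D'$ be small discs centred at $a$ in a linearising coordinate, with radii in the ratio $1:2$.

A \emph{branch} is a holomorphic map $\phi:D'\to\Chat$ together with a word $w=w(\phi)$, admissible on $\phi(D')$, such that $f_w\circ\phi=\mathrm{id}$. We put $p_\phi:=p_w$ and $|\phi|:=\|\phi'(a)\|$. A branch with $\phi(D')\subset D$ is called a \emph{return}. If $\psi$ is a branch and $\phi$ a return, then $\psi\circ\phi$ is a branch with word $w(\psi)w(\phi)$. Returns contract the hyperbolic metric of $D'$ uniformly. By Koebe's theorem, all returns $\phi,\psi$ and all $y\in\phi(D)$ satisfy
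\begin{equation}\label{eq:koebe}
c|\psi||\phi|\le|\psi\circ\phi|\le K|\psi||\phi|,\qquad\diam\phi(D)\le K|\phi|,\qquad B(y,c|\phi|)\subset\phi(D').
\end{equation}
Call a ball $O$ \emph{good} if, on the concentric ball of twice the radius, some $f_u$ has a holomorphic inverse $\tau$ with values in $D$, such that $\|\tau'\|$ is bounded away from $0$ and $\infty$ and all maps $f_{u|_k}\circ\tau$ take values in $N$. If $\phi$ is a branch with image in the doubled ball, then $\tau\circ\phi$ is a return, by Lemma \ref{lem:adm}(a).

\begin{lem}\label{lem:branches}
There are two returns $\phi_1,\phi_2$ with disjoint images. Every open set which meets $J$ contains the image of a branch. There is a finite set $Z$ such that $J\setminus Z$ is covered by countably many good balls.
\end{lem}

\begin{proof}
If $D'$ is small, the local inverse $\psi$ of $g$ fixing $a$ is a branch. Choose $b\in D\setminus\{a\}$ and $k$ with $g^k(b)=a$, and let $\psi_b$ be the local inverse of $g^k$ sending $a$ to $b$. For large $n$ we may take $\phi_1=\psi^n$ and $\phi_2=\psi_b\circ\psi^n$.

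The limit set of $\{\phi_1,\phi_2\}$ is an uncountable subset of $J\cap U$. So it contains a point $a'$ which is not a critical value of any element of $G$. By Lemma \ref{lem:cover}(a), a given open set meeting $J$ contains a preimage of $a'$. Compose the corresponding local inverse with a long composition of $\phi_1$ and $\phi_2$ whose image contains $a'$. This gives the required branch.

By Lemma \ref{lem:cover}(b), finitely many sets $f_u(D)$ cover $J$. Let $Z$ be the set of critical values of these maps $f_u$. Every sufficiently small ball about a point of $J\setminus Z$ is good.
\end{proof}

\begin{defn}
Let $\Omega$ be the set of pairs $(\alpha,\delta)\in\R\times[0,\infty)$ for which there are numbers $r_k\in(0,1)$ tending to $0$ and non-empty finite families $\cF_k$ of returns, each with pairwise disjoint images, such that, uniformly in $\phi\in\cF_k$,
\[
\card\cF_k\ge r_k^{-\delta+o(1)},\qquad|\phi|=r_k^{1+o(1)},\qquad p_\phi=r_k^{\alpha+o(1)}.
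\]
\end{defn}

A diagonal argument shows that $\Omega$ is closed. It is also convex. Indeed, given $(\cF_k,r_k)$ and $(\cF_k',r_k')$, form all compositions of $n_k$ members of $\cF_k$ followed by $n_k'$ members of $\cF_k'$, where $n_k\log r_k/(n_k'\log r_k')$ tends to a prescribed ratio. By \eqref{eq:koebe}, these families realise the corresponding convex combination at the scales $r_k^{n_k}(r_k')^{n_k'}$.

\begin{lem}\label{lem:crit}
Let $O$ be a good ball, $\alpha>0$ and $\delta\ge0$. Suppose that for every $\gamma\in(0,1)$ there are parameters $\eta\le\gamma$ and $\epsilon$ such that, for arbitrarily small $r$, there exist at least $r^{-\delta+\gamma}$ pairs $(z,v)$ with
\[
z\in O,\qquad v\in\cA(z,r),\qquad r^{\alpha+\gamma}\le p_v\le r^{\alpha-\gamma},
\]
any two of which have disjoint sets $V(z,v)$ or incomparable words. Then $(\alpha,\delta)\in\Omega$.
\end{lem}

\begin{proof}
Fix $\gamma,\eta,\epsilon$. By Lemma \ref{lem:branches} there are finitely many branches $\psi$ such that every ball $B(y,\epsilon)$ with $d(y,J)<\epsilon/2$ contains the image of one of them.

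Let $(z,v)$ be one of the pairs, and choose such a $\psi$ for $y=f_v(z)$. We have $|v|\le\Gamma\log(1/r)$ with $\Gamma:=(\alpha+1)/\log(1/q)$. The map $f_v$ has at most $2|v|\max_i\deg f_i$ critical values. Let $k$ be the least integer for which $2^k$ exceeds this bound. One of the $2^k$ disjoint simply connected sets $\psi\circ\phi_{j_1}\circ\dots\circ\phi_{j_k}(D')$, $j_l\in\{1,2\}$, contains no critical value of $f_v$. On this set $f_v$ has a holomorphic inverse with values in $V(z,v)$.

By Lemmas \ref{lem:tel}(a) and \ref{lem:adm}(a), we obtain a branch $\phi$ with image in $V(z,v)$ and word $vu$, where $|u|=O(\log\log(1/r))$. Hence $p_\phi=p_v\,r^{o(1)}$ as $r\to0$. Lemma \ref{lem:tel}(a) and the Schwarz lemma give
\[
r^{1+4\gamma\Gamma}A^{-|u|}\le|\phi|\le Kr.
\]
Distinct pairs give branches with disjoint images, by the hypothesis and Lemma \ref{lem:adm}(b). Composition with $\tau$ turns these branches into returns, and changes $|\phi|$ and $p_\phi$ by bounded factors. It remains to let $\gamma\to0$, choosing $r$ small enough for each $\gamma$.
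\end{proof}

\begin{lem}\label{lem:level}
\begin{itemize}
\item[(a)] If $(\alpha,\delta)\in\Omega$, then $H(\alpha)$ is dense in $J$ and $\dim_HH(\alpha)\ge\delta$.
\item[(b)] If $\alpha<\infty$ and $H(\alpha)\not\subset Z$, then $(\alpha,\dim_HH(\alpha))\in\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $k(j)\to\infty$ so slowly that $\varrho_j:=r_{k(1)}\cdots r_{k(j)}$ satisfies $\log\varrho_{j+1}/\log\varrho_j\to1$. For a sequence of returns $\psi_j\in\cF_{k(j)}$, put $Y_j:=\psi_1\circ\dots\circ\psi_j(D')$. These sets decrease to a point $z$. By \eqref{eq:koebe}, $Y_j$ lies between two balls about $z$ of radii $\varrho_j^{1+o(1)}$. By Lemma \ref{lem:adm}(c) and Proposition \ref{prop:nonconst},
\[
\osc_{Y_j}T_\bp=p_{\psi_1}\cdots p_{\psi_j}\osc_{D'}T_\bp=\varrho_j^{\alpha+o(1)}.
\]
So $z\in H(\alpha)$. Now choose the $\psi_j$ independently and uniformly. The distribution of $z$ gives each $Y_j$ mass at most $\varrho_j^{\delta+o(1)}$. The mass distribution principle yields $\dim_HH(\alpha)\ge\delta$. Branches preserve the exponent of $T_\bp$, so density follows from Lemma \ref{lem:branches}.

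(b) We have $H(\alpha)\subset J$, and $\alpha>0$ by \eqref{eq:pos}. Since $\Omega$ is closed and Hausdorff dimension is countably stable, it suffices to show that $(\alpha,\delta)\in\Omega$ when $O$ is a good ball, $X:=H(\alpha)\cap O\ne\varnothing$ and $\delta:=\dim_HX$.

Fix $\gamma\in(0,1)$ and a small $\eta$. For $r=2^{-j}$, let $X_j$ be the set of $z\in X$ for which some $v\in\cA(z,r)$ satisfies $r^{\alpha+\gamma}\le p_v\le r^{\alpha-\gamma}$. By Theorem \ref{thm:main}, Lemma \ref{lem:upper} and \eqref{eq:pv}, every point of $X$ lies in infinitely many $X_j$. Let $m_j$ be the cardinality of a maximal $2r$-separated subset of $X_j$. Then $X_j$ is covered by $m_j$ balls of radius $3r$. If $m_j<2^{j(\delta-\gamma)}$ for all large $j$, then $X$ is empty or has dimension at most $\delta-\gamma$, which is false. So $m_j\ge r^{-\delta+\gamma}$ infinitely often. The sets $V(z,v)\subset B(z,r)$ belonging to separated points are disjoint, and Lemma \ref{lem:crit} applies.
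\end{proof}

\begin{lem}\label{lem:meas}
\begin{itemize}
\item[(a)] If $\mu\in\cM$, then $(\alpha(\mu),h(\mu)/\chi(\mu))\in\Omega$.
\item[(b)] $\cM$ contains a measure of positive entropy. If $(\alpha,\delta)\in\Omega$, then there are $\mu_k\in\cM$ with $\alpha(\mu_k)\to\alpha$ and $\liminf_kh(\mu_k)/\chi(\mu_k)\ge\delta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $\alpha,h,\chi$ for the quantities belonging to $\mu$. Since $\pi_*\mu(Z)=0$, some good ball $O$ has positive measure. By Lemma \ref{lem:Lambda}(c) and Egorov's theorem, there is a set $Y\subset\pi^{-1}(O)$ of positive measure on which $\Lambda_{\omega|_n}(z)/n\to\chi$ and $-\log p_{\omega|_n}/n\to\alpha\chi$ uniformly.

Let $\gamma\in(0,1)$, and take $\eta\le\gamma$ with $(1+\gamma)(\chi-4\eta)>\chi$. For small $r$ and $(\omega,z)\in Y$, the sequence $\omega$ has a prefix $v\in\cA(z,r)$ with
\[
n:=\big\lfloor(1-\gamma)\log(1/r)/\chi\big\rfloor\le|v|\le(1+\gamma)\log(1/r)/\chi.
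\]
Here existence and the upper bound come from Lemma \ref{lem:tel}(c), and the lower bound comes from $R_v(z)\le r/\epsilon$. In particular, $r^{\alpha(1+2\gamma)}\le p_v\le r^{\alpha(1-2\gamma)}$.

By the Brin--Katok theorem \cite{BK}, at almost every point the lower exponential decay rate of the measures of Bowen balls tends to $h$ as their radius tends to $0$. So, if $\epsilon$ is small and $n$ is large, $Y$ contains at least $e^{n(h-\gamma)}$ points, any two of which, say $(\omega,z)$ and $(\omega',z')$, satisfy
\[
\omega|_n\ne\omega'|_n\qquad\text{or}\qquad\max_{k\le n}d\big(f_{\omega|_k}(z),f_{\omega'|_k}(z')\big)>2\epsilon.
\]
In the first case the corresponding words are incomparable. Otherwise the corresponding sets $V$ are disjoint, by Lemma \ref{lem:tel}(a). As $\gamma$ is arbitrary, Lemma \ref{lem:crit} gives (a).

(b) Let $\cF$ be a finite family of at least two returns with disjoint images. The map
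\[
(\psi_j)_{j\ge1}\mapsto\Big(w(\psi_1)w(\psi_2)\dots,\ \lim_{j\to\infty}\psi_1\circ\dots\circ\psi_j(a)\Big)
\]
embeds $\cF^\N$ in $\tilde J$ and carries the shift to $\tilde f^{|w(\psi_1)|}$. It extends to an equivariant map from the tower of height $|w(\psi_1)|$ over $\cF^\N$ into $\tilde J$. This extension is boundedly finite-to-one, so it preserves entropy. Let $\mu$ be the image of the tower measure over the uniform Bernoulli measure, and let $\bar n$ be the mean height.

Then $\mu$ is ergodic and $\pi_*\mu$ has no atoms. By Abramov's formula, $\bar n\,h(\mu)=\log\card\cF$. The number $-\bar n\int\log p_{\omega_1}d\mu$ is the average of $-\log p_\phi$ over $\cF$. Similarly, $\bar n\,\chi(\mu)$ is an average of values of $-\log\|\phi'\|$ on $D$, and it is positive because returns contract. Hence $\mu\in\cM$. The choice $\cF=\{\phi_1,\phi_2\}$ gives the first assertion. The choices $\cF=\{\phi_j\circ\phi:j\in\{1,2\},\ \phi\in\cF_k\}$ give the second.
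\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
By Lemma \ref{lem:level}(a), the closed convex set $\Omega$ lies in $\R\times[0,2]$. By Lemma \ref{lem:meas}, its projection to the first coordinate is $[\alpha_-,\alpha_+]\cap\R$. On this closed interval, $\delta(\alpha):=\max\{\delta:(\alpha,\delta)\in\Omega\}$ is concave and upper semicontinuous. Lemma \ref{lem:meas} also gives $t(\beta)=\sup_\alpha(\delta(\alpha)-\beta\alpha)$. So $\delta(\alpha)=\inf_\beta(t(\beta)+\alpha\beta)$ by Legendre duality. The function $\delta$ is non-negative and somewhere positive, so by concavity it is positive on $(\alpha_-,\alpha_+)$. By Lemma \ref{lem:level}, for $\alpha$ in the interval the set $H(\alpha)$ is dense in $J$ and has dimension $\delta(\alpha)$, while $H(\alpha)\subset Z$ for every other finite $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We have $\alpha_*>0$ by \eqref{eq:pos}. Let $0<\alpha<\alpha_*$. By Theorem \ref{thm:main}, for every $(\omega,z)\in I^\N\times\Chat$ there is $n\ge1$ with $\log p_{\omega|_n}+\alpha\Lambda_{\omega|_n}(z)<0$. By upper semicontinuity this is an open condition, so by compactness $n$ can be chosen bounded. Given $z$ and $w$, cut $w$ into successive blocks of this kind and a remainder of bounded length. The subadditivity in Lemma \ref{lem:Lambda}(a) gives $p_w\le K_2R_w(z)^\alpha$, with $K_2$ independent of $z$ and $w$. Lemma \ref{lem:lower} completes the proof.
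\end{proof}

\section{Proof of Theorem \ref{thm:less}}\label{sec:less}

The proof of $\alpha_-<1$ in \cite{JS17} uses that $J$ has zero area, which is not available here. We use the Dirichlet integral instead. When the maps $f_i$ cover a common annulus by essential subannuli with disjoint closures, the following lemma is the familiar consequence of Gr\"otzsch's inequality.

\begin{lem}\label{lem:deg}
Under the separating condition and (3), we have $\sum_i1/\deg f_i<1$.
\end{lem}

\begin{proof}
Suppose not. The assertion does not involve $\bp$, so we may take $p_i$ proportional to $1/\deg f_i$. Then
\[
\varsigma:=\sum_ip_i^2\deg f_i=\Big(\sum_i1/\deg f_i\Big)^{-1}\le1.
\]
Write $T=T_\bp$ and $M=M_\bp$. Let $N$ be an open neighbourhood of $J$ for which the sets $f_i^{-1}(N)$ are disjoint. Then $\|M\varphi\|_\infty\le q\|\varphi\|_\infty$ whenever $\varphi$ is supported in $N$. By conformal invariance of the Dirichlet integral, real continuous functions $\varphi,\psi\in W^{1,2}(\Chat)$ whose gradients are supported in $N$ satisfy
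\begin{equation}\label{eq:dir}
\langle\nabla M\varphi,\nabla M\psi\rangle_{L^2}=\varsigma\,\langle\nabla\varphi,\nabla\psi\rangle_{L^2}.
\end{equation}
Choose a smooth function $\xi:\Chat\to[0,1]$, supported in $N$ and equal to $1$ near $J$. Put $Q\varphi:=\xi M\varphi$.

We first show that $T\in W^{1,2}$. Let $u_n:=T-Q^n(\xi T)$, so that $\|u_n-T\|_\infty\le q^n$. We have $u_0=(1-\xi)T$ and $u_{n+1}=(1-\xi)T+\xi Mu_n$. Since $T$ is locally constant off $J$, each $u_n$ is smooth, its gradient is supported in $N$, and
\[
\nabla u_{n+1}=\xi\,\nabla Mu_n+M(u_n-T)\,\nabla\xi.
\]
By \eqref{eq:dir}, $\|\nabla u_{n+1}\|_2\le\|\nabla u_n\|_2+Kq^n$. So $(u_n)$ is bounded in $W^{1,2}$, and $T\in W^{1,2}$. The gradient of $T$ is supported in $J$, and it is non-zero by (3). Since $MT=T$, \eqref{eq:dir} forces $\varsigma=1$.

Now let $\varphi$ be smooth and supported in $N$. As above, $Q^n\varphi\to0$ uniformly and $\|\nabla Q^{n+1}\varphi\|_2\le\|\nabla Q^n\varphi\|_2+Kq^n$. Hence $\nabla Q^n\varphi\to0$ weakly in $L^2$. Since $\xi=1$ near $J$, \eqref{eq:dir} gives
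\[
\langle\nabla T,\nabla\varphi\rangle=\langle\nabla T,\nabla Q\varphi\rangle=\dots=\langle\nabla T,\nabla Q^n\varphi\rangle\longrightarrow0.
\]
By Weyl's lemma, $T$ is harmonic on $N$. It is also harmonic on $F(G)$. So $T$ is harmonic on $\Chat$ and therefore constant, which contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:less}]
By Lemma \ref{lem:cover}(b), no point of $J$ has a finite backward orbit. In this situation Sumi \cite{S00} constructed an ergodic invariant measure $\mu=\tilde\mu_\bp$ on $\tilde J$ which projects to the Bernoulli measure with weights $p_i$ and has entropy
\[
h(\mu)=h_0+\sum_ip_i\log\deg f_i,\qquad\text{where }h_0:=-\sum_ip_i\log p_i.
\]
By Jensen's inequality and Lemma \ref{lem:deg},
\[
2h_0-h(\mu)=\sum_ip_i\log\frac1{p_i\deg f_i}\le\log\sum_i\frac1{\deg f_i}<0.
\]
Since the sphere is simply connected, there is a smooth self-map of $\Chat$ which agrees with $f_i$ near $f_i^{-1}(J)$ for each $i$. Its restriction to $J$ is conjugate to $\tilde f|_{\tilde J}$ by $\pi$. Ruelle's inequality \cite{R}, which bounds the entropy by the sum of the positive Lyapunov exponents, therefore gives $h(\mu)\le2\max\{\chi(\mu),0\}$. Hence $\chi(\mu)>0$ and
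\[
\alpha(\mu)=\frac{h_0}{\chi(\mu)}\le\frac{2h_0}{h(\mu)}<1.
\]
An ergodic measure of positive entropy has no atoms, and $\pi$ is injective. So $\mu\in\cM$ and $\alpha_-\le\alpha(\mu)$. By Corollary \ref{cor:birk}(b), $\Hol(C,z)=\alpha(\mu)$ almost everywhere. By Lemmas \ref{lem:meas}(a) and \ref{lem:level}(a), the set $H(\alpha(\mu))$ is dense in $J$ and has dimension at least $h(\mu)/\chi(\mu)>0$. Since $\alpha(\mu)<1$, the function $C$ is not differentiable at any point of this set.
\end{proof}

\end{document}
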